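\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[table]{xcolor}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sh}{\cellcolor{lightgray}}

\begin{document}

\title{Latin squares with arbitrarily filled blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kemp showed that a latin square of order $n$ can have pairwise disjoint subsquares of orders $h_1\geq\dots\geq h_k$ whenever $n\geq h_1+\sum_{i=1}^k h_i$. We prove that the same bound allows the contents of $k$ square blocks of these orders to be prescribed arbitrarily. The blocks need not be subsquares, they may have symbols in common, and two of them may occupy the same set of rows or the same set of columns. For blocks with no rows or columns in common, the bound is then the exact threshold for every choice of $h_1,\dots,h_k$. Taking equal orders proves H\"aggkvist's generalization of the Evans conjecture for the blocks of a grid, whatever their number and order. We also show that the blocks can be dispensed with at the cost of a lower order term.
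\end{abstract}

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$. By a \emph{line} of an array we mean a row or a column. A \emph{partial latin square} of order $n$ is an $n\times n$ array in which some cells hold a symbol of $[n]$ and no line holds a symbol twice. It is a \emph{latin square} if no cell is empty, and it is \emph{completable} if its empty cells can be filled to give a latin square.

A \emph{block} of order $h$ is a set of cells $X\times Y$, where $X$ is a set of $h$ rows and $Y$ is a set of $h$ columns. A filled block that contains only $h$ different symbols is a \emph{subsquare}. A partial latin square is \emph{supported} on a family of blocks if each of its filled cells belongs to one of them. Blocks $R_1\times C_1,\dots,R_k\times C_k$ are
\begin{itemize}
\item \emph{separated} if $R_i\cap R_j=C_i\cap C_j=\emptyset$ whenever $i\neq j$, and
\item \emph{aligned} if any two of the sets $R_i$ are equal or disjoint, and any two of the sets $C_i$ are equal or disjoint.
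\end{itemize}
Separated blocks are aligned. We always write the orders of the blocks as $h_1\geq\dots\geq h_k\geq1$.

Figure~\ref{fig:example} shows the same entries, on separated blocks of orders $2$, $2$ and $1$, in arrays of orders $6$ and $7$. The first array is not completable, because its first two rows both need the symbol $3$ in the last column.

\begin{figure}[h]
\centering
$\arraycolsep=4pt
\begin{array}{|c|c|c|c|c|c|}\hline
\sh1&\sh2& & & &\phantom{0}\\\hline
\sh2&\sh1& & & & \\\hline
 & &\sh3&\sh1& & \\\hline
 & &\sh2&\sh3& & \\\hline
 & & & &\sh3& \\\hline
 & & & & & \\\hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|c|c|c|}\hline
\sh1&\sh2&7&4&5&3&6\\\hline
\sh2&\sh1&6&7&4&5&3\\\hline
4&5&\sh3&\sh1&2&6&7\\\hline
5&6&\sh2&\sh3&1&7&4\\\hline
6&7&1&2&\sh3&4&5\\\hline
3&4&5&6&7&1&2\\\hline
7&3&4&5&6&2&1\\\hline
\end{array}$
\caption{Three blocks with no completion of order $6$, and a completion of order $7$}
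\label{fig:example}
\end{figure}

Subsquares are called \emph{disjoint} if they are separated and no two have a symbol in common. The question of which orders disjoint subsquares can have goes back to Fuchs. Building on work with Lefevre \cite{KL}, Kemp recently gave a sufficient condition that applies to all sequences of orders.

\begin{theorem}[\cite{Kemp}]\label{thm:kemp}
If $n\geq h_1+\sum_{i=1}^k h_i$, then some latin square of order $n$ has disjoint subsquares of orders $h_1,\dots,h_k$.
\end{theorem}

A subsquare can be exchanged for any other on the same symbols, so Theorem~\ref{thm:kemp} is a statement about completing partial latin squares. Two classical completion theorems have the same bound, with $k=1$ and with $h_1=1$ respectively, and neither restricts the symbols. The first is due to Evans. The second was conjectured by Evans and proved by Smetaniuk and by Andersen and Hilton.

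\begin{theorem}[\cite{Evans}]\label{thm:evans}
A partial latin square of order $n\geq 2h$ that is supported on one block of order $h$ is completable.
\end{theorem}

\begin{theorem}[\cite{AH,Smetaniuk}]\label{thm:smetaniuk}
A partial latin square of order $n$ with at most $n-1$ filled cells is completable.
\end{theorem}

For blocks of a single order, H\"aggkvist proposed the following extension.

\begin{conjecture}[see \cite{DH,KS}]\label{conj:haggkvist}
A partial latin square of order $mh$ whose filled cells lie in $m-1$ non-intersecting $h\times h$ squares is completable.
\end{conjecture}

Denley and H\"aggkvist \cite{DH} proved the case $m=3$. Kuhl and Schroeder \cite{KS} proved the case in which the filled cells form subsquares of orders $ht_1,\dots,ht_u$ with $m\geq 1+\sum t_i^2$, and further special cases appear in \cite{Akers,KD}.

There are also completion theorems that assume no block structure. Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP} complete every partial latin square of large order $n$ in which each row, column and symbol is used at most $0.231n$ times. In the situations considered here, a line may have $n/2$ filled cells and a symbol may be prescribed $n-1$ times. Nenadov, Sudakov and Wagner \cite{NSW} embed a sufficiently sparse partial latin square of large order $N$ with $E$ entries in a latin square of order $N+O(\sqrt E)$.

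Our main result, Theorem~\ref{thm:main}, is that every partial latin square of order $n\geq h_1+\sum_{i=1}^kh_i$ supported on aligned blocks is completable. It contains Theorems~\ref{thm:kemp}, \ref{thm:evans} and~\ref{thm:smetaniuk}, none of which is used in the proof, and it gives Conjecture~\ref{conj:haggkvist} for all $m$ and $h$ when the squares belong to a grid.

Section~\ref{sec:tools} sets up the method. In Section~\ref{sec:necessary} we show that the bound cannot be lowered for any sequence of orders. Separated blocks are treated in Section~\ref{sec:separated} and aligned blocks in Section~\ref{sec:aligned}. In Section~\ref{sec:sparse} we replace the blocks by a bound on the number of filled cells in a line.

\section{Fillings and chains}
\label{sec:tools}

We first fill a rectangle containing the prescribed cells, and then adjust it until it extends to a latin square. Two published results are needed.

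\begin{theorem}[Ryser \cite{Ryser}]\label{thm:ryser}
A partial latin square of order $n$ whose filled cells form an $a\times b$ rectangle is completable if and only if each symbol of $[n]$ occurs in it at least $a+b-n$ times.
\end{theorem}

The second is the strengthening of Galvin's theorem \cite{Galvin} by Borodin, Kostochka and Woodall.

\begin{theorem}[\cite{BKW}]\label{thm:bkw}
Suppose that each edge $uv$ of a bipartite graph has a list of at least $\max\{\deg u,\deg v\}$ colours. Then the graph has a proper edge colouring in which each edge takes a colour from its list.
\end{theorem}

\begin{definition}
Let $1\leq p,q<n$. A partial latin square $P$ of order $n$ is \emph{$(p,q)$-sparse} if
\begin{itemize}
\item at least $p$ rows are empty and each row has at most $p$ filled cells, and
\item at least $q$ columns are empty and each column has at most $q$ filled cells.
\end{itemize}
For such a $P$, fix a set $R$ of $n-p$ rows and a set $C$ of $n-q$ columns such that $R\times C$ contains all the filled cells. A cell of $R\times C$ is \emph{free} if it is empty in $P$. A \emph{filling} of $P$ is a partial latin square obtained from $P$ by filling exactly the free cells.
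\end{definition}

The next lemma is the argument by which Edwards et al.\ \cite{Edwards} extend precolourings of bipartite graphs, with a different parameter on each side.

\begin{lemma}\label{lem:filling}
Every $(p,q)$-sparse partial latin square has a filling.
\end{lemma}
\begin{proof}
Regard the free cells as the edges of a bipartite graph on $R\cup C$. Let $(r,c)$ be free, and let row $r$ and column $c$ have $x\leq p$ and $y\leq q$ filled cells respectively. Then $\deg r=n-q-x$ and $\deg c=n-p-y$. At least $n-x-y\geq\max\{\deg r,\deg c\}$ symbols occur in neither line. Take these symbols as the list of $(r,c)$ and apply Theorem~\ref{thm:bkw}.
\end{proof}

Let $L$ be a filling. A \emph{vacancy} is a pair $(\ell,z)$, where $\ell\in R\cup C$ is a line and $z$ is a symbol that does not occur in line $\ell$ of $L$. Each row of $R$ has $q$ vacancies and each column of $C$ has $p$. Write $N(z)$ for the number of occurrences of $z$ in $L$, and put
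\[
e(z)=n-p-q-N(z).
\]
Then $z$ has $q+e(z)$ row vacancies and $p+e(z)$ column vacancies. We call $z$ \emph{short} if $e(z)>0$ and \emph{spare} if $e(z)<0$. The \emph{defect} of $L$ is $\sum_z\max\{e(z),0\}$. By Theorem~\ref{thm:ryser}, a filling with no short symbol is completable.

\begin{lemma}\label{lem:labels}
Let $T$ be the set of symbols that are not spare in $L$. There are injections
\[
f_1,\dots,f_p\colon T\to C\qquad\text{and}\qquad g_1,\dots,g_q\colon T\to R
\]
such that, for each $z\in T$, the pairs $(f_a(z),z)$ for $a\in[p]$ and $(g_b(z),z)$ for $b\in[q]$ are $p+q$ distinct vacancies. Any one given column vacancy of a short symbol can be excluded from these pairs.
\end{lemma}
\begin{proof}
For each $z\in T$ choose exactly $p$ column vacancies. A short symbol has more than $p$, so the given one can be avoided. The chosen vacancies are the edges of a bipartite graph of maximum degree at most $p$. Colour these edges properly from $[p]$, and let $f_a(z)$ be the column joined to $z$ in colour $a$. The maps $g_b$ come from the row vacancies in the same way.
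\end{proof}

We alter a filling by putting a symbol into a free cell, moving the displaced symbol into another free cell, and so on.

\begin{definition}
Let $s$ be a symbol and let $(r_1,c_1),\dots,(r_l,c_l)$ be free cells, where $l\geq0$. Put $z_0=s$ and $z_i=L(r_i,c_i)$. For $i\in[l]$, we say that step $i$ \emph{uses}
\begin{itemize}
\item the pair $(r_i,z_{i-1})$, unless $i\geq2$ and $r_i=r_{i-1}$, and
\item the pair $(c_i,z_{i-1})$, unless $i\geq2$ and $c_i=c_{i-1}$.
\end{itemize}
The sequence is a \emph{chain} from $s$ to $z_l$ if every pair used is a vacancy of $L$ and no vacancy is used by two steps.
\end{definition}

\begin{lemma}\label{lem:chain}
Given a chain from $s$ to $t\neq s$, there is a filling that differs from $L$ only in cells of the chain, and that has one more occurrence of $s$, one fewer of $t$, and the same number of every other symbol. In particular, if $L$ has minimum defect then no chain leads from a short symbol to a spare symbol.
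\end{lemma}
\begin{proof}
If cells $i$ and $j$ coincide, where $i<j$, delete cells $i+1,\dots,j$. The remaining steps use the same pairs as before, and the last symbol is still $t$. We may therefore assume that the cells are distinct.

For each $i\in[l]$, replace $z_i$ by $z_{i-1}$ in cell $(r_i,c_i)$. This changes the numbers of occurrences as claimed. If step $i$ uses no row pair, then the copy of $z_{i-1}$ that it adds to row $r_i$ is balanced by the copy removed from cell $i-1$ of the same row. All other additions to rows are made at distinct vacancies. Hence no row contains a symbol twice, and the same argument applies to columns.
\end{proof}

\section{A necessary condition for completion}
\label{sec:necessary}

Disjoint subsquares often exist below the bound of Theorem~\ref{thm:kemp}. For instance, $n=\sum h_i$ is possible when $h_1=h_2=h_3$ \cite{KL}. Once the blocks may share a symbol, the bound is needed for every sequence of orders.

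\begin{theorem}\label{thm:necessary}
Let $R_1\times C_1,\dots,R_k\times C_k$ be separated blocks in an array of order $n$, where $h_1<n<h_1+\sum_{i=1}^kh_i$. Then they support a partial latin square that is not completable.
\end{theorem}
\begin{proof}
Fill the first block with a latin square on $[h_1]$. For each $i\geq2$, put the symbol $h_1+1$ into $h_i$ cells of block $i$, one in each of its rows and columns. In a completion, the $h_1$ copies of $h_1+1$ in the rows of $R_1$ would lie in distinct columns outside $C_1\cup\dots\cup C_k$. There are only $n-\sum h_i<h_1$ such columns.
\end{proof}

\section{A construction for separated blocks}
\label{sec:separated}

The difficulty in building a chain is that two steps may need the same vacancy. We prevent this by giving each line of a block its own injection from Lemma~\ref{lem:labels}.

\begin{definition}
Let $P$ be $(p,q)$-sparse. An \emph{enclosure} is a pair of sets $X\subseteq R$ and $Y\subseteq C$, with $|X|\leq p$ and $|Y|\leq q$, such that every filled cell of $P$ in a row of $X$ or a column of $Y$ belongs to $X\times Y$. A column is \emph{enclosed} if it belongs to $Y$ for some enclosure $(X,Y)$.
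\end{definition}

\begin{lemma}\label{lem:enclosed}
Let $L$ be a filling of a $(p,q)$-sparse partial latin square. If a short symbol $s$ is missing from an enclosed column $c^*$, then there is a chain from $s$ to a spare symbol.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be an enclosure with $c^*\in Y$, and apply Lemma~\ref{lem:labels}, excluding the vacancy $(c^*,s)$. Since $|X|\leq p$, we can assign a different one of the maps $f_a$ to each row $r\in X$; call it $f_r$. Likewise assign a different map $g_c$ to each column $c\in Y$.

A \emph{state} is a pair $(\ell,z)$ with $\ell\in X\cup Y$ and $z\in[n]$. If $z$ is not spare, the state has a successor, defined as follows.
\begin{itemize}
\item For a state $(r,z)$ with $r\in X$, let $c=f_r(z)$. If $c\in Y$, the successor is $(c,z)$. Otherwise it is $(r,L(r,c))$, and we \emph{record} the cell $(r,c)$.
\item For a state $(c,z)$ with $c\in Y$, let $r=g_c(z)$. If $r\in X$, the successor is $(r,z)$. Otherwise it is $(c,L(r,c))$, and we record the cell $(r,c)$.
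\end{itemize}

No state has two predecessors. To see this, consider $(r,z)$ with $r\in X$. If $z=L(r,c)$ for some $c$, then a predecessor must have the form $(r,z')$ with $f_r(z')=c$, and $f_r$ is injective. If $z$ is missing from row $r$, then a predecessor must have the form $(c,z)$ with $g_c(z)=r$, and the rows $g_c(z)$ are distinct for distinct $c$. The argument for a state $(c,z)$ is symmetric. It also shows that $(c^*,s)$ has no predecessor, since $s$ is missing from $c^*$ and $f_r(s)\neq c^*$ for all $r$.

Start at $(c^*,s)$ and take successors repeatedly. No state is repeated, so the process stops at a state whose symbol $t$ is spare. We check that the recorded cells, in order, form a chain from $s$ to $t$. Each lies in a line of $X\cup Y$ but outside $X\times Y$, and so is free.

Suppose that cell $i$ is recorded on leaving the state $(r,z)$, where $r\in X$. Then $z=z_{i-1}$ and the cell is $(r,f_r(z))$. The pair $(f_r(z),z)$ is a vacancy in a column outside $Y$. If $z$ occurs in row $r$, then the state was entered by recording cell $i-1$ in row $r$, and step $i$ uses no row pair. Otherwise the row pair $(r,z)$ is a vacancy. Cells recorded on leaving a state $(c,z)$ behave symmetrically. Thus every pair used is a vacancy.

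Finally, a used vacancy determines the state being left. A vacancy in a line of $X\cup Y$ is that state itself. A vacancy $(c,z)$ with $c\notin Y$ is used only on leaving $(r,z)$, for the unique $r\in X$ with $f_r(z)=c$. A vacancy in a row outside $X$ is similar. Since no state is repeated, no vacancy is used twice.
\end{proof}

\begin{theorem}\label{thm:separated}
Fix separated blocks of orders $h_1\geq\dots\geq h_k$ in an array of order $n>h_1$. All partial latin squares supported on these blocks are completable if and only if $n\geq h_1+\sum_{i=1}^kh_i$.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{thm:necessary}. For sufficiency, put $p=q=n-\sum h_i\geq h_1$, and let $R$ and $C$ consist of the rows and columns of the blocks. A partial latin square supported on the blocks is $(p,q)$-sparse, and each block gives an enclosure. By Lemma~\ref{lem:filling} we can choose a filling of minimum defect. A short symbol would be missing from some column of $C$, contrary to Lemmas~\ref{lem:chain} and~\ref{lem:enclosed}. Hence the filling is completable.
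\end{proof}

\section{A general construction for aligned blocks}
\label{sec:aligned}

Blocks that share lines may together be too large for an enclosure. We divide their columns into groups so that each row has few filled cells in each group. This extends the pairing of columns introduced by Denley and H\"aggkvist \cite{DH} for order $3h$. Within a group, a second application of Theorem~\ref{thm:bkw} shares out the vacancies.

For $G\subseteq C$, let $N_G(z)$ be the number of occurrences of $z$ in the columns of $G$.

\begin{lemma}\label{lem:group}
Let $L$ be a filling of a $(p,q)$-sparse partial latin square. Let $G\subseteq C$ and $d\in[q]$ be such that every row of $R$ has at least $d$ free cells in the columns of $G$. If $s$ is short and $N_G(s)<d$, then there is a chain within $R\times G$ from $s$ to a symbol $t$ that is spare or has $N_G(t)>d$.
\end{lemma}
\begin{proof}
With the notation of Lemma~\ref{lem:labels}, form the bipartite graph on $R\cup T$ whose edges are the vacancies $(g_b(z),z)$ with $z\in T$ and $b\in[d]$. Each symbol of $T$ has degree $d$, and each row has degree at most $d$. Give the edge $(r,z)$ the list of columns $c\in G$ for which $(r,c)$ is free, and colour the edges properly from these lists by Theorem~\ref{thm:bkw}.

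For $z\in T$, let $O(z)$ be the set of cells $(r,c)$ such that $(r,z)$ is an edge of colour $c$. It consists of $d$ free cells in distinct rows and distinct columns, and $z$ is missing from each of these rows. The sets $O(z)$ are pairwise disjoint because the colouring is proper at each row.

Let $T'=\{z\in T: N_G(z)\leq d\}$, and note that $s\in T'$. For each $z\in T'$ we define an injection $\sigma$ from the cells of $R\times G$ that contain $z$ to the set $O(z)$. If such a cell shares its column with a cell of $O(z)$, send it to that cell. Suppose that this happens $j$ times. Then $N_G(z)-j$ cells remain, and $d-j$ cells of $O(z)$ lie in columns missing $z$. Send the former injectively to the latter. For $z=s$ at least one of the latter is left over; call it $x_1$.

Taken over all $z\in T'$, the map $\sigma$ is injective and $x_1$ is not in its image. The cells $x_1$, $x_2=\sigma(x_1)$, $x_3=\sigma(x_2),\dots$ are therefore distinct, and the sequence stops at a cell whose symbol $t$ is not in $T'$.

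In this sequence $x_i\in O(z_{i-1})$ for every $i$. The row of $x_i$ is missing $z_{i-1}$, and its column either is missing $z_{i-1}$ or is the column of $x_{i-1}$. So every pair used is a vacancy. Two steps using the same vacancy would give two cells of one set $O(z)$ in the same line, which is impossible. Hence the sequence is the required chain.
\end{proof}

We now combine the two kinds of chain.

\begin{lemma}\label{lem:combined}
Let $P$ be $(p,q)$-sparse. Suppose that the columns of $C$ that are not enclosed are covered by pairwise disjoint sets $G_1,\dots,G_u\subseteq C$. Suppose also that there are positive integers $b_1,\dots,b_u$ with sum at most $p$ such that, for each $j\in[u]$,
\begin{itemize}
\item every row of $P$ has at most $b_j$ filled cells in the columns of $G_j$, and
\item $|G_j|\leq q+b_j$.
\end{itemize}
Then $P$ is completable.
\end{lemma}
\begin{proof}
Put $d_j=|G_j|-b_j\leq q$. Among the fillings of minimum defect, choose $L$ to minimize
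\[
\Phi=\sum_{j\in[u]}\sum_{z\in[n]}\max\{d_j-N_{G_j}(z),0\}.
\]
Suppose that $s$ is short. By Lemmas~\ref{lem:chain} and~\ref{lem:enclosed}, it occurs in every enclosed column. Since $s$ has more than $p$ column vacancies, it is missing from more than $b_j$ columns of $G_j$ for some $j$. Thus $N_{G_j}(s)<d_j$, and in particular $d_j\geq1$.

Every row of $R$ has at least $d_j$ free cells in $G_j$, so Lemma~\ref{lem:group} gives a chain within $R\times G_j$ from $s$ to some symbol $t$. As the defect is minimum, $t$ is not spare, and so $N_{G_j}(t)>d_j$. Applying Lemma~\ref{lem:chain} leaves the defect unchanged and reduces $\Phi$ by one, a contradiction. Therefore $L$ has no short symbol, and is completable.
\end{proof}

Our main theorem follows by counting the empty lines.

\begin{theorem}\label{thm:main}
Let $P$ be a partial latin square of order $n$ supported on aligned blocks of orders $h_1\geq\dots\geq h_k$. If $n\geq h_1+\sum_{i=1}^kh_i$, then $P$ is completable.
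\end{theorem}
\begin{proof}
Let the blocks be $R_i\times C_i$. Put $R=\bigcup R_i$, $C=\bigcup C_i$, $p=n-|R|$ and $q=n-|C|$. Transposing if necessary, assume that $p\leq q$.

Form a bipartite multigraph whose vertices are the distinct sets $R_i$ and the distinct sets $C_i$, with an edge $R_iC_i$ for each block. The blocks in a connected component $v$ all have the same order, say $w_v\leq h_1$. Let this component have $\alpha_v$ row sets, with union $X_v$, and $\beta_v$ column sets, with union $Y_v$. The sets $X_v$ partition $R$, the sets $Y_v$ partition $C$, and every filled cell lies in some $X_v\times Y_v$. Also $|X_v|=\alpha_vw_v$ and $|Y_v|=\beta_vw_v$.

Component $v$ has at least $\alpha_v+\beta_v-1$ edges, so $n\geq h_1+\sum_v(\alpha_v+\beta_v-1)w_v$. Subtracting $|R|$ and $|C|$ in turn gives
\begin{equation}\label{eq:empty}
p\geq h_1+\sum_v(\beta_v-1)w_v
\qquad\text{and}\qquad
q\geq h_1+\sum_v(\alpha_v-1)w_v.
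\end{equation}
Hence $|Y_v|\leq p$ and $|X_v|\leq q$ for all $v$, and so $P$ is $(p,q)$-sparse.

If $\alpha_v=1$, then $|X_v|\leq h_1\leq p$ and $|Y_v|\leq p\leq q$, so $(X_v,Y_v)$ is an enclosure. By \eqref{eq:empty}, fewer than $q$ components have $\alpha_v\geq2$. Each has at most $p$ columns, so we can distribute their columns among sets $G_1,\dots,G_p$ with no set receiving two columns of the same component. Then $|G_j|<q$, and each row has at most one filled cell in each $G_j$. Lemma~\ref{lem:combined} applies with $b_1=\dots=b_p=1$.
\end{proof}

\begin{corollary}\label{cor:grid}
Let $m,h\geq1$, and divide an array of order $mh$ into an $m\times m$ grid of blocks of order $h$. Every partial latin square supported on at most $m-1$ of these blocks is completable.
\end{corollary}
\begin{proof}
The blocks of a grid are aligned, and $mh=h+(m-1)h$.
\end{proof}

If the squares in Conjecture~\ref{conj:haggkvist} are allowed arbitrary positions, then two of them may share some but not all of their rows or columns. Theorem~\ref{thm:main} does not cover that case.

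\section{Partial latin squares without blocks}
\label{sec:sparse}

Every partial latin square in Theorem~\ref{thm:main} turned out to be $(p,q)$-sparse, and we expect this property to be enough by itself.

\begin{conjecture}\label{conj:sparse}
Every $(p,q)$-sparse partial latin square is completable.
\end{conjecture}

In particular, $h$ empty rows and $h$ empty columns should suffice when each line has at most $h$ filled cells. By Theorem~\ref{thm:necessary}, $h-1$ of each do not. We have not been able to prove Conjecture~\ref{conj:sparse}, but we prove it when $p$ and $q$ are large relative to $n$, and we prove the case $p=q$ up to a lower order term.

\begin{theorem}\label{thm:dense}
Every $(p,q)$-sparse partial latin square of order $n\leq p+q+\max\{p,q\}$ is completable.
\end{theorem}
\begin{proof}
Transposing if necessary, assume that $p\leq q$. Then $|C|=n-q\leq q+p$, and Lemma~\ref{lem:combined} applies with $G_1=C$ and $b_1=p$.
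\end{proof}

\begin{theorem}\label{thm:approx}
Let $h\geq1$ be an integer, and let $P$ be a partial latin square with at most $h$ filled cells in each line. If $P$ has at least $h+\sqrt{h\log_2(2h)}$ empty rows and at least $h+\sqrt{h\log_2(2h)}$ empty columns, then it is completable.
\end{theorem}
\begin{proof}
We may assume that $P$ is not empty. Put $\delta=\lceil\sqrt{h\log_2(2h)}\,\rceil$ and $m=h+\delta$. Since $2h\leq2^h$, we have $\delta\leq h$. Regard $P$ as $(m,m)$-sparse, take a filling $L$ of minimum defect, and suppose that $s$ is short. By Lemma~\ref{lem:chain}, no chain from $s$ ends at a spare symbol.

Apply Lemma~\ref{lem:labels}. Give each vacancy $(f_a(z),z)$ the \emph{label} $a$ and each vacancy $(g_b(z),z)$ the label $b$. Call a vacancy $(\ell,z)$ \emph{$(i,j)$-reachable} if there is a chain from $s$ to $z$ that does not use it and has the following property: among $(\ell,z)$ and the vacancies used by the chain, the column vacancies carry at most $i$ different labels and the row vacancies carry at most $j$. The short symbol $s$ has an unlabelled row vacancy, and this is $(0,0)$-reachable by the empty chain.

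\medskip
\noindent\textbf{Claim.} If a row $r$ has $\mu\geq1$ vacancies that are $(i,j)$-reachable, where $i<m$, then some column has at least $\mu(m-i)/h$ vacancies that are $(i+1,j)$-reachable.
\medskip

Let $(r,z)$ be one of the $\mu$ vacancies, and fix a chain showing that it is reachable. At least $m-i$ labels appear on no column vacancy used by this chain. Let $a$ be one of them. Put $y_0=z$, and for as long as the cell $(r,f_a(y_u))$ is free, let $y_{u+1}$ be its symbol.

The symbols $y_u$ are distinct, because $y\mapsto L(r,f_a(y))$ is injective and $z$ is not in its image. Appending these cells one at a time to the fixed chain always gives a chain, since the only new pairs used are $(r,z)$ and distinct column vacancies of label $a$. Hence no $y_u$ is spare, and $f_a(y_u)$ is always defined. The process therefore stops at a symbol $y$ for which $(r,f_a(y))$ is a filled cell of $P$. The vacancy $(f_a(y),y)$ has not been used, and so it is $(i+1,j)$-reachable.

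This vacancy determines $a$, which is its label. It also determines $z$, which is found by tracing the injection back from $y$ to a symbol missing from row $r$. We thus obtain at least $\mu(m-i)$ distinct vacancies, all in the at most $h$ columns where row $r$ of $P$ is filled. This proves the claim.

The claim also holds with rows and columns interchanged. Apply the two versions alternately, $\delta$ times each. Since $1+x\geq2^x$ for $0\leq x\leq1$, we find a row whose number of vacancies is at least
\[
\prod_{i=0}^{\delta-1}\left(\frac{m-i}{h}\right)^2
=\prod_{i=1}^{\delta}\left(1+\frac ih\right)^2
\geq 2^{\delta(\delta+1)/h}>2h\geq m.
\]
Each row has exactly $m$ vacancies, so this is a contradiction. Hence $L$ has no short symbol, and is completable.
\end{proof}

Adding empty rows and columns gives a version of Theorem~\ref{thm:kemp} with no subsquares or blocks, in which $N$ and $h$ take the places of $\sum h_i$ and $h_1$.

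\begin{corollary}
A partial latin square of order $N$ with at most $h$ filled cells in each line can be embedded in a latin square of every order $n\geq N+h+\sqrt{h\log_2(2h)}$.
\end{corollary}

\end{document}
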